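\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,tikz}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{eg}[thm]{Example}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\Ev}{\mathrm{Ev}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Cyl}{\mathrm{Cyl}}
\newcommand{\Mod}{\text{-}\mathrm{Mod}}
\newcommand{\ZRT}{Z^{\mathrm{RT}}}
\newcommand{\Zdef}{Z^{\mathrm{def}}}

\title{A short proof of the state-skein correspondence with defects}
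\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K16, 57K31, 18M30, 18M15}

\begin{document}

\begin{abstract}
Kinnear and Runkel attach a skein module to a 3-manifold whose boundary carries line and point defects. For semisimple labels they identify it with a state space of the defect Reshetikhin--Turaev TQFT. We give a shorter proof of their theorem. Pushing a defect skein into the bulk and forgetting its module structures defines a map to an ordinary skein module, and one zipping argument shows that this map has a left inverse. The resulting idempotent is the one that defines the defect state space. The skein-theoretic part of the proof works in any ribbon category.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Defects allow a topological quantum field theory to be evaluated on stratified manifolds with algebraic labels on the strata. In the Reshetikhin--Turaev (RT) theory of a modular fusion category $\cC$, a surface defect can be modelled by a network of ribbons coloured by a Frobenius algebra. This idea goes back to \cite{FRS02,KS10,FSV13}, and Carqueville, Runkel and Schaumann \cite{CRS19} developed it into a TQFT $\Zdef$. Its state spaces are the images of certain idempotents on ordinary RT state spaces.

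Ordinary RT state spaces are skein modules \cite{BHMV95}, and skein theory too admits defects of many kinds \cite{MW12,FSY25,BJ25,BGJV26,CJR26}. Kinnear and Runkel \cite{KR26} connected the two pictures. For a 3-manifold $\M$ with defects in its boundary they define a skein module $\Sk(\M)$, spanned by ribbon graphs $\Gamma$ which run along the defects and are coloured there by modules. Gluing on $\partial\M\times[0,1]$ turns $\Gamma$ into a defect bordism $\Cyl(\M,\Gamma):\emptyset\to\partial\M$, and so gives a vector $\Phi(\Gamma)\in\Zdef(\partial\M)$. Their main theorem is the following.

\begin{thm}[\cite{KR26}; Theorem~\ref{t-main-text} below]\label{t-main}
Let $\cC$ be a modular fusion category. Let $\M$ be a compact oriented 3-manifold with line and point defects in its boundary, labelled by $\Delta$-separable symmetric Frobenius algebras in $\cC$ and by multimodules over them. Then $\Phi$ respects the skein relations and induces an isomorphism
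\[
  \Phi:\Sk(\M)\xrightarrow{\ \cong\ }\Zdef(\partial\M).
\]
\end{thm}

Our proof splits the idempotent of \cite{CRS19} inside skein theory, before any TQFT is applied. This idempotent comes from an operator $e$ on an ordinary skein module $\Sk(M,\bD)$, where $\bD$ has one marked point for each defect. We use two maps
\[
  \Sk(\M)\xrightarrow{\ \flat\ }\Sk(M,\bD)\xrightarrow{\ \sharp\ }\Sk(\M).
\]
The map $\flat$ pushes a graph off the boundary and forgets its module structures. The map $\sharp$ colours each line defect by the regular module. The identity $\flat\sharp=e$ can be read off from the definitions. The only global skein computation is $\sharp\flat=\id$, in which the pushed-off graph is zipped back onto the boundary (Figure~\ref{f-zip}). Theorem~\ref{t-main} follows formally from these two identities and the correspondence without defects.

\begin{figure}
\centering
\begin{tikzpicture}[scale=0.85,thick,font=\scriptsize,
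  vx/.style={circle,fill=black,inner sep=1.2pt},
  alg/.style={green!50!black},md/.style={blue},spn/.style={red},blk/.style={orange}]
\begin{scope}
  \draw[dotted] (-0.3,1)--(6.3,1);
  \draw[md] (0,0)--(6,0);
  \draw[spn] (0,0)--(0,1) (6,0)--(6,1);
  \draw[alg] (2.2,0)--(2.8,1);
  \draw[blk] (0,0)--(0,-0.5) (4.2,0)--(4.2,-0.5) (6,0)--(6,-0.5);
  \node[vx,label=left:{$f'q$}] at (0,0) {};
  \node[vx,label=right:{$fq$}] at (6,0) {};
  \node[vx,label=below:{$i$}] at (2.2,0) {};
  \node[vx,label=above:{$g$}] at (4.2,0) {};
  \node at (3,-0.9) {(a) $\flat\Gamma$};
\end{scope}
\begin{scope}[xshift=8.3cm]
  \draw[md] (0,0)--(6,0);
  \draw[spn] (0,0)--(0,1) (6,0)--(6,1);
  \draw[alg] (2.2,0)--(2.8,1) (0,1)--(6,1);
  \draw[blk] (0,0)--(0,-0.5) (4.2,0)--(4.2,-0.5) (6,0)--(6,-0.5);
  \node[vx,label=left:{$f'q$}] at (0,0) {};
  \node[vx,label=right:{$fq$}] at (6,0) {};
  \node[vx,label=below:{$i$}] at (2.2,0) {};
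  \node[vx,label=above:{$g$}] at (4.2,0) {};
  \node[vx,label=above:{$u$}] at (0,1) {};
  \node[vx,label=above:{$\mu$}] at (2.8,1) {};
  \node[vx,label=above:{$u$}] at (6,1) {};
  \node at (3,-0.9) {(b) $\sharp\flat\Gamma$};
\end{scope}
\begin{scope}[yshift=-3cm]
  \draw[md] (0,1)--(0.5,1) (2.2,1)--(2.8,1) (5.5,1)--(6,1);
  \draw[alg] (0.5,1)--(2.2,1) (2.8,1)--(5.5,1);
  \draw[md,rounded corners] (0.5,1)--(0.9,0)--(1.8,0)--(2.2,1);
  \draw[md,rounded corners] (2.8,1)--(3.2,0)--(5.1,0)--(5.5,1);
  \draw[blk] (0,1)--(0,-0.5) (4.2,0)--(4.2,-0.5) (6,1)--(6,-0.5);
  \node[vx,label=left:{$f'$}] at (0,1) {};
  \node[vx,label=right:{$f$}] at (6,1) {};
  \node[vx,label=above:{$i$}] at (0.5,1) {};
  \node[vx,label=above:{$r$}] at (2.2,1) {};
  \node[vx,label=above:{$i$}] at (2.8,1) {};
  \node[vx,label=above:{$r$}] at (5.5,1) {};
  \node[vx,label=above:{$g$}] at (4.2,0) {};
  \node at (3,-0.9) {(c) ready for zipping};
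\end{scope}
\begin{scope}[xshift=8.3cm,yshift=-3cm]
  \draw[md] (0,1)--(6,1);
  \draw[blk] (0,1)--(0,-0.5) (4.2,1)--(4.2,-0.5) (6,1)--(6,-0.5);
  \node[vx,label=left:{$f'$}] at (0,1) {};
  \node[vx,label=right:{$f$}] at (6,1) {};
  \node[vx,label=above:{$g$}] at (4.2,1) {};
  \node at (3,-0.9) {(d) $\Gamma$};
\end{scope}
\end{tikzpicture}
\caption{The identity $\sharp\flat=\id$ along one line defect, oriented from left to right, with the boundary at the top. Algebras are green, modules blue, multimodules red and other edges orange. For a circular defect, omit the vertices and vertical edges at the two ends and glue the ends together.}
\label{f-zip}
\end{figure}

For comparison, the proof in \cite[\S5]{KR26} first shows that $\Phi$ is well defined, using the state spaces of stratified spheres. It then introduces a map $\Psi$ from the ordinary state space to $\Sk(\M)$ and shows that $\Psi$ is surjective and invariant under the idempotent. Each of these two steps has one argument for circular defects and another, based on subduction relations, for arcs. A computation of $\Phi\Psi$ and a dimension count complete the proof. With $\flat$ in hand we need no sphere state spaces, subduction or dimension count, and one argument replaces the four cases. We take the definitions from \cite{KR26}, but use none of its results.

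Several ingredients are borrowed. Up to the correspondence without defects, $\sharp$ is the map $\Psi$, and $\flat\sharp=e$ is the skein counterpart of the computation of $\Phi\Psi$. Zipping, and the standard presentation of a module as a retract of a free one, both appear in \cite{KR26}. The map $\flat$ has a two-dimensional predecessor in the universal correlator of Fuchs, Schweigert and Yang \cite[\S4.2]{FSY25}, which forgets the bimodule structures of a string net and inserts Frobenius graphs. Our contribution is the use of $\flat$ in the present setting and the identity $\sharp\flat=\id$.

\medskip\noindent\textbf{Outlook.}
The introduction of \cite{KR26} raises the question of how far the description by projectors extends beyond semisimplicity. Our two identities give $\Sk(\M)\cong\operatorname{im}e$ for $\Delta$-separable symmetric Frobenius algebras in an arbitrary ribbon category. Separability is used in the zipping, and we make no claim about more general module categories.

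\medskip\noindent\textbf{Outline.}
Section~\ref{s-notation} fixes notation. Sections~\ref{s-skein} and~\ref{s-RT} describe the two sides of the correspondence. The proof is in Section~\ref{s-proof}.

\section{Notation and conventions}\label{s-notation}

\subsection{Algebra}

Let $\cC$ be an essentially small, finitely cocomplete ribbon category, linear over a field $\mathbf k$, with braiding $\sigma$ and twist $\theta$. We suppress associators and unitors, and write $V$ for $\id_V$ in tensor products.

\begin{defn}
A \emph{$\Delta$-separable symmetric Frobenius algebra} is an object $A$ with an algebra structure $(\mu,\eta)$ and a coalgebra structure $(\Delta,\epsilon)$ such that
\[
 (\mu\ot A)(A\ot\Delta)=\Delta\mu=(A\ot\mu)(\Delta\ot A),\qquad
 \mu\Delta=\id_A,\qquad
 \epsilon\mu=\epsilon\mu\,\sigma_{A,A}(A\ot\theta_A).
\]
\end{defn}

We identify $A^\vee$ with $A$ by the pairing $\epsilon\mu$. Left $A$-modules form a right $\cC$-module category $A\Mod$ under $(N,V)\mapsto N\ot V$. For a left module $N$, let $r_N:A\ot N\to N$ be the action and put
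\[
  i_N=(A\ot r_N)(\Delta\eta\ot N):N\to A\ot N.
\]
Thus $i_N$ is the action vertex with its $A$-leg reversed by means of $A^\vee\cong A$, and $i_A=\Delta$.

\begin{lemma}
For left $A$-modules $N,N'$ and an $A$-linear map $g:N\ot V\to N'\ot W$,
\begin{align}
  (\mu\ot N)(A\ot i_N)&=i_N\,r_N, \label{eq-frob}\\
  (A\ot g)(i_N\ot V)&=(i_{N'}\ot W)\,g, \label{eq-nat}\\
  r_N\,i_N&=\id_N. \label{eq-sep}
\end{align}
In particular, by \eqref{eq-frob}, the map $i_N$ is $A$-linear, as is $r_N$.
\end{lemma}

\begin{proof}
By the Frobenius property and associativity of the action, both sides of \eqref{eq-frob} equal $(A\ot r_N)(\Delta\ot N)$. Equation~\eqref{eq-nat} holds because $g$ commutes with the action. Finally, $r_Ni_N=r_N(\mu\Delta\eta\ot N)=\id_N$.
\end{proof}

Let $B$ be any algebra, $X$ a right $B$-module with action $\rho$, and $N$ a left $B$-module. We write $q:X\ot N\to X\ot_BN$ for the coequalizer map. It is natural in $N$ and compatible with tensoring $N$ on the right by objects of $\cC$. Let $u:X\ot_BB\to X$ be the isomorphism with $uq=\rho$. Then
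\begin{equation}\label{eq-bal}
  q\,(u\ot N)=X\ot_B r_N\ :\ X\ot_B(B\ot N)\to X\ot_BN.
\end{equation}
Indeed, precomposing with the epimorphism from $X\ot B\ot N$ turns \eqref{eq-bal} into the defining relation $q(\rho\ot N)=q(X\ot r_N)$.

\subsection{Topology}\label{ss-top}

Let $M$ be a compact oriented 3-manifold with boundary $S$. Neither needs to be connected. The \emph{defects} are finitely many points $P\in S$ and finitely many disjoint oriented lines $L$ in their complement. Each line is a circle or an open arc whose ends lie at point defects.

Near a defect we use oriented coordinates $(x,y,z)$, with $x$ along the inward normal. On a line defect, $y$ points along the line. At a point defect the frame is part of the data. As in the TQFT comparison of \cite[\S\S4.2, 5]{KR26}, all segments of lines incident to $P$ lie on the side $y<0$. They may be oriented towards $P$ or away from it, and are numbered $1,\dots,n$ by increasing $z$. Diagrams are projected to the $xy$-plane, composed in the direction of $y$, and tensored in the direction of $x$.

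Put $I=[0,1]$ and $\widehat M=M\cup_{S\times\{0\}}(S\times I)$. We identify $\widehat M$ with $M$ by shrinking a collar. We call $L\times I$ the \emph{sheet} over $L$, with \emph{bottom edge} $L\times\{0\}$, and $P\times I$ the \emph{spine} over $P$. Ribbons in a sheet, including those along its edges, are framed by the sheet. Ribbons along a spine lie flat in the $xy$-plane.

\section{Defect skein modules}\label{s-skein}

We spell out the definitions of \cite[\S3]{KR26} for the labels occurring in Theorem~\ref{t-main}, and then compare the skein relations with ordinary ones.

\subsection{Labels and colourings}

Each line defect $L$ is labelled by a $\Delta$-separable symmetric Frobenius algebra $A_L$. Suppose that the segments at $P$ are labelled $A_1,\dots,A_n$, and let $N_k$ be a left $A_k$-module. Write $(A_k^\pm,N_k^\pm)$ for $(A_k,N_k)$ if the $k$th segment is oriented towards $P$, and for $(A_k^\op,N_k^\vee)$ otherwise. Then
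\[
  N_P=N_1^\pm\ot\dots\ot N_n^\pm\quad\text{is a left module over}\quad A_P=A_1^\pm\ot\dots\ot A_n^\pm .
\]
The point $P$ is labelled by a \emph{multimodule}, that is, a right $A_P$-module $X_P$. We write $\M$ for $M$ with these labels. In the language of \cite[\S4.2]{KR26}, $L$ is marked by $A_L\Mod$, and $P$ by the composite functor
\[
  (A_1\Mod)^{\pm}\boxtimes_\cC\dots\boxtimes_\cC(A_n\Mod)^{\pm}
  \xrightarrow{\ (N_k)\mapsto N_P\ }A_P\Mod\xrightarrow{\ X_P\ot_{A_P}-\ }\cC ,
\]
where a minus sign denotes the opposite category.

\begin{conv}\label{c-layers}
The braidings implicit in these structures are the crossings seen in the projection near $P$. The $k$th sheet, together with any interior edges attached to its bottom edge, occupies the $k$th layer in the $z$-direction, and strands in different layers cross accordingly. A sheet whose line leaves $P$ is seen from behind. Its ribbons are turned over by half twists, all of the handedness that turns the multiplication of $A_k$ into that of $A_k^\op$. Explicitly:
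\begin{enumerate}
\item[(a)] The coherence maps of $(N_k)\mapsto N_P$ are crossings. One kind carries an interior strand of layer $k$ past $N_l^\pm$ for $l>k$. The other is the crossing $(N_k\ot V)^\vee\cong N_k^\vee\ot V^\vee$ produced by turning over. Both are module maps by naturality of the braiding.
\item[(b)] The action $r_{N_P}$ is the diagram in which, in each sheet, an $A_k$-ribbon approaches $P$ alongside $N_k$ and ends on it. Read in the direction of the line, this junction is $r_{N_k}$ if the line enters $P$. It is $i_{N_k}$ if the line leaves $P$, since $i_N^\vee:N^\vee\ot A^\vee\to N^\vee$ is the right action on $N^\vee$ under $A^\vee\cong A$.
\item[(c)] If $N_k=A_k$ for all $k$, the identifications $A_k^\vee\cong A_k$ make $N_P$ the regular module $A_P$.
\end{enumerate}
\end{conv}

\begin{defn}
A \emph{coloured graph} in $\M$ is a ribbon graph $\Gamma\subset M$ which meets $S$ exactly in the defects, its edges there being oriented like the lines. In the interior it is coloured by objects and morphisms of $\cC$. Edges on $L$ are coloured by left $A_L$-modules, and vertices on $L$ by $A_L$-linear maps $N\ot V\to N'\ot W$. At each point defect $P$ there is a vertex, coloured by a morphism
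\[
  f:X_P\ot_{A_P}(N_P\ot V)\to W.
\]
Here $V$ and $W$ are the tensor products of the incoming and outgoing interior edges, dualized according to their orientations. If no line meets $P$, then $A_P=N_P=\One$ and the colour is required to be $\id_{X_P}$.
\end{defn}

\subsection{Skein relations}

A \emph{valid cube} $\bC\subset M$ either misses the defects or is a coordinate cube as in \S\ref{ss-top}, with its face $x=0$ in $S$. In the latter case it meets the defects in a segment of one line, or in a point defect and its incident segments. Graphs may enter and leave $\bC$ only through the two faces on which $y$ is constant. To define the \emph{evaluation} $\Ev_\bC(\Gamma)$, put $\Gamma\cap\bC$ in generic position and cut it into slices along level sets of $y$.
\begin{enumerate}
\item[(i)] Away from the defects, $\Ev_\bC$ is the usual RT evaluation of ribbon graphs \cite{RT90}.
\item[(ii)] On a line $L$, each slice is either the colour of a boundary vertex or the RT evaluation of an interior diagram, tensored with identities. The slices are composed in $A_L\Mod$.
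\item[(iii)] At a point $P$, the slices with $y<0$ are composed in the same way in $A_P\Mod$, using the coherence maps of Convention~\ref{c-layers}(a). This gives $g:N'_P\ot U\to N_P\ot V\ot T$, where $T$ collects the interior strands which bypass the vertex $f$ at $P$. The part with $y>0$ has an RT evaluation $h:W\ot T\to U'$, and
\[
  \Ev_\bC(\Gamma)=h\,(f\ot T)\,(X_P\ot_{A_P}g).
\]
\end{enumerate}

\begin{defn}
The \emph{defect skein module} $\Sk(\M)$ is spanned by the coloured graphs, up to ambient isotopies preserving the defects and the frames at point defects. The relations are $\sum_j\lambda_j\Gamma_j=0$ whenever the $\Gamma_j$ agree outside a valid cube $\bC$ and $\sum_j\lambda_j\Ev_\bC(\Gamma_j)=0$.
\end{defn}

\subsection{Ordinary skeins}\label{ss-ordinary}

\begin{defn}
The \emph{underlying graph} $\Gamma^\circ$ of a coloured graph $\Gamma$ is the following $\cC$-coloured ribbon graph in $\widehat M$. Keep $\Gamma\subset M$ and forget all module structures. Along each spine add an $X_P$-ribbon directed towards $M$, make it the first input of the vertex at $P$, and change the colour of that vertex from $f$ to $fq:X_P\ot N_P\ot V\to W$.
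\end{defn}

\begin{lemma}\label{l-forget}
The assignment $\Gamma\mapsto\Gamma^\circ$ takes a skein relation in a valid cube $\bC$ to an ordinary skein relation in a slightly larger cube $\widehat\bC\subset\widehat M$.
\end{lemma}

\begin{proof}
Forgetting module structures preserves composition and tensoring with identities, and it sends the coherence maps to the crossings of the projection. Hence the composite in (ii) and the map $g$ in (iii), regarded as morphisms of $\cC$, are the RT evaluations of the corresponding parts of $\Gamma$. This settles cases (i) and (ii). In case (iii), the RT evaluation of $\Gamma^\circ\cap\widehat\bC$ is
\[
  h\,(fq\ot T)\,(X_P\ot g)=h\,(f\ot T)\,(X_P\ot_{A_P}g)\,q=\Ev_\bC(\Gamma)\,q
\]
by naturality of $q$. The last factor $q$ depends only on the colours entering the cube, so it is the same for all graphs in a relation.
\end{proof}

Since $q$ is an epimorphism, the same formula shows that $\Ev_\bC(\Gamma)$ does not depend on the choice of generic position.

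Fix a point $\tau_L$ on each line defect. Let $\bD$ consist of the points $\tau_L$, coloured $A_L$ and directed out of $M$, and the points $P$, coloured $X_P$ and directed into $M$. The \emph{ordinary skein module} $\Sk(M,\bD)$ is spanned by the $\cC$-coloured ribbon graphs which meet $S$ only by ending at $\bD$, modulo isotopy and the relations of type (i).

\begin{defn}\label{d-K}
Let $K\subset S\times I$ be the following ribbon graph from $\bD$ to $\bD$. Each spine carries an $X_P$-ribbon. Each sheet carries an $A_L$-ribbon along $L\times\{\frac12\}$, whose ends, if it has any, are attached to the spines by the actions $X_P\ot A_P\to X_P$. An $A_L$-ribbon from $(\tau_L,0)$ merges into this one by $\mu$, and just afterwards an $A_L$-ribbon to $(\tau_L,1)$ branches off by $\Delta$. We write $e$ for the endomorphism of $\Sk(M,\bD)$ given by gluing on $(S\times I,K)$.
\end{defn}

\section{Reshetikhin--Turaev state spaces}\label{s-RT}

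In this section $\cC$ is a modular fusion category and $\ZRT$ is its TQFT \cite[Ch.\,IV]{Tur10}. As always for this TQFT, simple objects have endomorphism ring $\mathbf k$, and the sum $d=\sum_V\dim(V)^2$ over the simple objects is non-zero and has a chosen square root. We fix a Lagrangian subspace of $H_1(S;\mathbb R)$ and a weight for $M$. Cylinders carry this subspace at both ends and have weight zero, so gluing them on causes no anomaly.

\subsection{State spaces without surface defects}

The following classical fact is an input to the proof in \cite{KR26} as well as to ours. See \cite{BHMV95} for the Kauffman bracket, and \cite[\S\S5, 9]{Tha21} for modular categories.

\begin{thm}\label{t-classical}
For any compact oriented $M$ and any finite set $\bD$ of framed, directed, $\cC$-coloured points in $S=\partial M$, the map
\[
  \phi:\Sk(M,\bD)\to\ZRT(S,\bD),\qquad \Lambda\mapsto\ZRT(M,\Lambda)(1),
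\]
is an isomorphism.
\end{thm}

\begin{proof}
We recall the standard argument, to make clear that $S$ may be disconnected. Both sides are multiplicative under disjoint union, so let $M$ be connected. The Kirby colour $\omega=\sum_V\dim(V)V$ has two well-known properties \cite[\S\S3.1, 4.1]{BK01}. Any ribbon can be slid over an $\omega$-coloured knot. An $\omega$-coloured meridian around a strand of simple colour $V$ acts as $d$ if $V=\One$, and as $0$ otherwise.

Let $M'$ arise from $M$ by surgery on a framed knot $J$. Move a graph in $M'$ off the new solid torus and add $J$ coloured by $\omega$. By the sliding property this defines a map $\Sk(M',\bD)\to\Sk(M,\bD)$, and by the surgery definition of $\ZRT$ it commutes with $\phi$ up to a non-zero scalar. The dual surgery gives a map in the other direction. Either composite adds an $\omega$-coloured knot with an $\omega$-coloured meridian, and so equals $d\cdot\id$. The claim is therefore invariant under surgery. By the Lickorish--Wallace theorem we may take $M$ to be a connected sum of handlebodies, one for each component of $S$ (or $M=S^3$ if $S$ is empty).

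Fuse the strands crossing a connected sum sphere into one strand of simple colour. A meridian of this strand can be shrunk across the other side of the sphere, so only the colour $\One$ contributes. Next fuse the strands in each 1-handle, and evaluate what is left in each 0-handle. This gives a surjection
\[
  \bigotimes_{S'}\ \bigoplus_{V_1,\dots,V_m\text{ simple}}
  \Hom_\cC\bigl(\One,\;D_{S'}\ot V_1\ot V_1^\vee\ot\dots\ot V_m\ot V_m^\vee\bigr)
  \longrightarrow\Sk(M,\bD),
\]
where $S'$ runs over the components of $S$, $m$ is the genus of $S'$, and $D_{S'}$ is the signed product of the colours on $S'$. The source is $\ZRT(S,\bD)$ by definition, and the composite with $\phi$ is a non-zero multiple of the identity by the construction of $\ZRT$ \cite[\S\S IV.1--2]{Tur10}. Hence $\phi$ is bijective.
\end{proof}

\subsection{State spaces with surface defects}

We recall the construction of \cite[\S5]{CRS19} in the form used in \cite[\S4.3]{KR26}. A defect bordism is turned into a ribbon bordism by replacing each surface defect with a \emph{skeleton}, for instance the graph dual to a decomposition into triangles. The skeleton is coloured by the algebra, has $\mu$ or $\Delta$ at its vertices, and is attached to the adjacent lines by the module actions. Its edges can be reversed using $A^\vee\cong A$. The value of $\ZRT$ on the result depends on the skeleton only through its endpoints on the boundary.

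The graph $K$ is such a replacement for the cylinder $\partial\M\times I$. In each sheet it is dual to a square cut into two triangles, with two opposite sides identified if $L$ is a circle. The state space $\Zdef(\partial\M)$ is the image of the idempotent $E=\ZRT(S\times I,K)$ on $\ZRT(S,\bD)$. Write $\pi$ for the projection onto this image and $\iota$ for its inclusion. By functoriality of $\ZRT$,
\begin{equation}\label{eq-E}
  \pi\iota=\id,\qquad \iota\pi=E=\phi\,e\,\phi^{-1}.
\end{equation}
As in \cite[\S5.1]{KR26}, all spines are directed towards $M$. A point defect of the other sign is brought to this form by reversing its ribbon and dualizing its label.

The defect bordism $\Cyl(\M,\Gamma)$ is $\widehat M$ with the graph $\Gamma$, the sheets as surface defects, and the spines as line defects. A point labelled $f$ becomes the coupon $fq$. So the associated ribbon graph is $\Gamma^\circ$ together with a skeleton $s$ of the sheets ending at the points $(\tau_L,1)$, and
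\begin{equation}\label{eq-Phi}
  \Phi(\Gamma):=\Zdef(\Cyl(\M,\Gamma))(1)=\pi\,\phi(\Gamma^\circ\cup s).
\end{equation}

\section{The state-skein correspondence}\label{s-proof}

Only Theorem~\ref{t-main-text} in this section requires $\cC$ to be modular or semisimple.

\subsection{Two linear maps}

Let $\Gamma$ be a coloured graph in $\M$. A \emph{leg} over $L$ is an $A_L$-ribbon which runs monotonically up the sheet, from a point of the bottom edge other than a vertex, to $(\tau_L,1)$. Its foot is attached by $i_N$, where $N$ is the module colouring $\Gamma$ there. Define
\[
  \flat\Gamma=\Gamma^\circ\cup(\text{one leg over each line defect}).
\]

\begin{lemma}\label{l-flat}
This defines a linear map $\flat:\Sk(\M)\to\Sk(M,\bD)$.
\end{lemma}

\begin{proof}
Any two legs over $L$ are related by an isotopy in the sheet which moves the foot along $L$. By \eqref{eq-nat} the foot can pass the vertices of $\Gamma$, so the choice of legs does not matter. An isotopy of $\Gamma$ extends to $\widehat M$ by tapering it off along $I$. The extension preserves sheets and spines and takes legs to legs. Finally, given a skein relation in a cube $\bC$, choose legs which miss $\widehat\bC$ and apply Lemma~\ref{l-forget}.
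\end{proof}

Conversely, let $\Lambda$ be a ribbon graph ending at $\bD$. Define $\sharp\Lambda$ by adding all line defects to $\Lambda$, each coloured by its regular module $A_L$. At $\tau_L$, attach the ribbon of $\Lambda$ by $\mu:A_L\ot A_L\to A_L$. At $P$, attach it by $u:X_P\ot_{A_P}A_P\to X_P$, using Convention~\ref{c-layers}(c). The isotopies and relations defining $\Sk(M,\bD)$ take place in the interior and also hold in $\Sk(\M)$. We thus obtain a linear map $\sharp:\Sk(M,\bD)\to\Sk(\M)$.

\subsection{Proof of the isomorphism}

\begin{lemma}\label{l-split}
We have $\flat\sharp=e$ and $\sharp\flat=\id$. In particular, $\flat$ identifies $\Sk(\M)$ with the image of $e$.
\end{lemma}

\begin{proof}
In $\flat\sharp\Lambda$, place the foot of each leg just after $\tau_L$. Since $uq$ is the action on $X_P$ and $i_A=\Delta$, this graph is $\Lambda$ with $K$ glued on. So $\flat\sharp=e$.

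For the second identity, isotope $\Gamma$ to have no vertex at any $\tau_L$, and take the legs close to $\tau_L\times I$. View $\sharp\flat\Gamma$ in $\widehat M$, with the defects on $S\times\{1\}$, as in Figure~\ref{f-zip}(b). The top edge of the sheet over $L$ is coloured by $A=A_L$. The bottom edge, which now lies in the interior, carries the edges and vertices of $\Gamma\cap L$. The two are joined only by the leg and the spines. We rewrite these joins and then zip.

\emph{Legs.} In a cube around a leg, the graph evaluates to $(\mu\ot N)(A\ot i_N)$. By \eqref{eq-frob} we may replace it by two boundary vertices, $r_N$ followed by $i_N$.

\emph{Spines.} Let $f$ be the colour of $\Gamma$ at $P$. In a cube around the spine over $P$, the graph evaluates to
\[
  fq\,(u\ot N_P\ot V)=f\,\bigl(X_P\ot_{A_P}(r_{N_P}\ot V)\bigr),
\]
where we applied \eqref{eq-bal} to the module $N_P\ot V$. By Convention~\ref{c-layers}(b), the right-hand side is the evaluation of the graph with $f$ at the point defect and one boundary vertex on each incident segment. This vertex is $r_{N_k}$ if the line enters $P$, and $i_{N_k}$ if it leaves. We substitute this graph.

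\emph{Zipping.} We have reached Figure~\ref{f-zip}(c). Each component of $L\setminus\{\tau_L\}$ is an arc which now begins with a vertex $i$ and ends with a vertex $r$. Between them the boundary is coloured by $A$, and the corresponding part of $\Gamma\cap L$ runs parallel to it across an empty strip of the sheet. Slide $i$ forwards along the arc. This is an isotopy until $i$ reaches a vertex $g$ of $\Gamma$. There \eqref{eq-nat} moves $i$ past $g$ and returns $g$ to the boundary. At the end of the arc, $i$ cancels against $r$ by \eqref{eq-sep}. When this has been done on every arc, the graph is $\Gamma$.
\end{proof}

\begin{thm}\label{t-main-text}
Let $\cC$ be a modular fusion category. Then $\Phi=\pi\phi\flat$. This map is well defined on $\Sk(\M)$, and is an isomorphism onto $\Zdef(\partial\M)$ with inverse $\sharp\phi^{-1}\iota$.
\end{thm}

\begin{proof}
In \eqref{eq-Phi}, take for $s$ the skeleton of Definition~\ref{d-K}, attached to the bottom edges by legs. Then $\Gamma^\circ\cup s$ is $\flat\Gamma$ with $K$ glued on. By \eqref{eq-E},
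\[
  \Phi(\Gamma)=\pi\phi\,e\,\flat\Gamma=\pi\iota\pi\phi\,\flat\Gamma=\pi\phi\,\flat\Gamma ,
\]
so $\Phi$ is well defined by Lemma~\ref{l-flat}. Lemma~\ref{l-split} and \eqref{eq-E} now give
\begin{align*}
  (\pi\phi\flat)(\sharp\phi^{-1}\iota)&=\pi\,(\phi e\phi^{-1})\,\iota=\pi\iota\pi\iota=\id,\\
  (\sharp\phi^{-1}\iota)(\pi\phi\flat)&=\sharp\,e\,\flat=\sharp\flat\sharp\flat=\id. \qedhere
\end{align*}
\end{proof}

We end with an instance of Lemma~\ref{l-split} in which $\cC$ need not be semisimple.

\begin{eg}
Let $\M$ be a ball whose only defect is the equator, labelled by $A$. Then $\Sk(M,\bD)=\Hom_\cC(\One,A)$, and $K$ is a planar $A$-loop with one ribbon entering and one leaving. Evaluating it gives
\[
  e(a)=\mu\,(\mu\ot A)(A\ot a\ot A)\,\Delta\eta ,
\]
the usual projection of a separable algebra onto its central elements. Therefore
\[
  \Sk(\M)\cong\{a:\One\to A \mid \mu(a\ot A)=\mu(A\ot a)\},
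\]
which is the space of bimodule endomorphisms of $A$.
\end{eg}

\end{document}
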